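# An elementary proof of the first-eigenvalue formula for 1-forms on homogeneous 3-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkel and Lauret determined the smallest eigenvalue of the Hodge Laplacian on 1-forms for every left-invariant metric on SU(2) and SO(3). We give a short, self-contained proof of their formula. Cartan's formula and the Cauchy–Schwarz inequality force an eigenform with small eigenvalue to have affine coefficients, and one quaternion identity settles that case. No representation theory, Hodge decomposition or previously known spectrum is used.

## 1. Introduction

Identify $\mathrm{SU}(2)$ with the group $S^3\subset\mathbb H$ of unit quaternions, and $\mathrm{SO}(3)$ with $S^3/\{\pm1\}$. Let $e_1,e_2,e_3$ be the imaginary units, with $e_1e_2=e_3$, and let $E_j(x)=xe_j$ be the corresponding left-invariant vector fields. For $a,b,c>0$, let $g_{(a,b,c)}$ be the metric in which $aE_1,bE_2,cE_3$ are orthonormal.

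Every left-invariant metric on either group is isometric to some $g_{(a,b,c)}$ with $a\ge b\ge c$, and permuting $a,b,c$ does not change the isometry class (see [M]). Indeed, an inner product on $\operatorname{Im}\mathbb H$ can be diagonalized, in any order, by a rotation, and every rotation is an inner automorphism.

**Theorem** (Henkel–Lauret [HL, Theorem 5.5]). *For all $a,b,c>0$, the smallest eigenvalue of the Hodge Laplacian $\Delta=d\delta+\delta d$ of $g_{(a,b,c)}$ on 1-forms is*

$$
\lambda_1(\mathrm{SU}(2))=\min\left\{\frac{4b^2c^2}{a^2},\ \frac{4a^2c^2}{b^2},\ \frac{4a^2b^2}{c^2},\ a^2+b^2+c^2\right\},
$$

$$
\lambda_1(\mathrm{SO}(3))=\min\left\{\frac{4b^2c^2}{a^2},\ \frac{4a^2c^2}{b^2},\ \frac{4a^2b^2}{c^2}\right\}.
$$

### Previous work

The only earlier proof I know of is in [HL, §5], whose authors credit its core to ChatGPT 5.4 Pro. It treats exact and coexact forms separately, and for the latter it compares the curl operator $*d$ with that of the round metric. It takes four results as input:

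1. the Hodge decomposition, for the given metric and for the round one;
2. the spectral theory of the curl operator on coexact forms;
3. the curl spectrum of the round 3-sphere;
4. Lauret's formulas for the first eigenvalue on functions [L, Theorems 1.1 and 1.2], which are proved using the Peter–Weyl theorem, explicit matrices in every irreducible representation, and Gershgorin's theorem.

### What is new

The proof below uses none of these four results. It consists of two short lemmas, and one application of Cauchy–Schwarz controls all the higher modes, exact and coexact together.

The new structural fact is Lemma 1: *every eigenform with eigenvalue below $4\min(a,b,c)^2$ has affine coefficients in the left-invariant coframe.* Lemma 2 then handles linear coefficients without diagonalizing a matrix. The same argument also gives the first eigenspace, and the first eigenvalue of every finite left quotient of $S^3$ (Section 4).

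The idea of using Cartan's formula to bound the frequency of an eigenform under a circle action is not new. Jammes [J, Theorem 4.1], improving a result of Colbois and Courtois [CC], used it to show that eigenforms with small eigenvalue on a torus bundle are invariant. Here we allow the frequencies $0$ and $\pm1$, and apply the bound to all circle subgroups of $S^3$ at once. We prove the bound in full.

## 2. Two formulas and two eigenvalues

We work on $S^3$ and assume $a\ge b\ge c$. Put

$$
p_1=\frac{bc}{a},\qquad p_2=\frac{ca}{b},\qquad p_3=\frac{ab}{c},\qquad \sigma=a^2+b^2+c^2 .
$$

Then $p_1\le p_2\le p_3$ and $p_1\le c$. The theorem says that $\lambda_1(\mathrm{SU}(2))=\min\{4p_1^2,\sigma\}$ and $\lambda_1(\mathrm{SO}(3))=4p_1^2$.

We write $|\cdot|$ for pointwise norms, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, all taken in $g_{(a,b,c)}$. Recall that $\Delta$ commutes with $d$, with $\delta$ and with isometries, and that $\Delta\alpha=\lambda\alpha$ implies

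$$
\|d\alpha\|^2+\|\delta\alpha\|^2=\lambda\|\alpha\|^2. \tag{1}
$$

Let $\theta_1,\theta_2,\theta_3$ be the left-invariant coframe dual to $E_1,E_2,E_3$. The *coefficients* of a 1-form $\alpha=\sum f_j\theta_j$ are the functions $f_j$. We have

$$
\delta\alpha=-\left(a^2E_1f_1+b^2E_2f_2+c^2E_3f_3\right), \tag{2}
$$

$$
*d\alpha=\sum_{\text{cyclic}}p_1\,(E_2f_3-E_3f_2-2f_1)\,\theta_1 . \tag{3}
$$

Formula (2) holds because the $E_j$ are divergence free: they generate rotations of $S^3$, and the volume form is a constant multiple of the round one. Formula (3) follows from $[E_2,E_3]=2E_1$ and $*(\theta_2\wedge\theta_3)=p_1\theta_1$, together with their cyclic permutations.

In particular, $\delta\theta_j=0$ and $*d\theta_j=-2p_j\theta_j$. Since $\delta d=(*d)^2$ on 1-forms,

$$
\Delta\theta_j=4p_j^2\,\theta_j. \tag{4}
$$

Call a function $\ell$ on $S^3$ *linear* if it is the restriction of a real-linear map $\mathbb H\to\mathbb R$. Then $(E_j\ell)(x)=\ell(xe_j)$ is again linear, and $(E_jE_m\ell)(x)=\ell(xe_je_m)$. So on linear functions the $E_j$ obey the quaternion relations

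$$
E_j^2=-1,\qquad E_1E_2=-E_2E_1=E_3\quad\text{and cyclically.} \tag{5}
$$

Applying (2) to $d\ell=\sum(E_j\ell)\theta_j$ gives

$$
\Delta\ell=\sigma\ell,\qquad\text{and hence}\qquad \Delta\,d\ell=\sigma\,d\ell. \tag{6}
$$

Thus $4p_1^2$ and $\sigma$ are both eigenvalues on 1-forms on $S^3$.

## 3. The proof

**Lemma 1.** *Let $\alpha$ be a real eigenform of degree 1 with eigenvalue $\lambda<4c^2$. Then each coefficient of $\alpha$ is a constant plus a linear function.*

*Proof.* Fix a unit imaginary quaternion $u$. The left translations $\varphi_t(x)=e^{tu}x$ form a $2\pi$-periodic group of isometries. Their generator $Y(x)=ux$ has Euclidean length 1. So $Y=\sum y_jE_j$ with $\sum y_j^2=1$, and $|Y|\le 1/c$.

For $k\in\mathbb Z$, consider the complex-valued 1-form

$$
\beta=\frac1{2\pi}\int_0^{2\pi}e^{-ikt}\,\varphi_t^*\alpha\;dt .
$$

It satisfies $\Delta\beta=\lambda\beta$ and $\varphi_s^*\beta=e^{iks}\beta$. By Cartan's formula, $ik\beta=\mathcal L_Y\beta=d\iota_Y\beta+\iota_Yd\beta$. Pairing with $\beta$ gives

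$$
ik\|\beta\|^2=\langle\iota_Y\beta,\delta\beta\rangle+\langle d\beta,Y^\flat\wedge\beta\rangle .
$$

Pointwise, $|\iota_Y\beta|^2+|Y^\flat\wedge\beta|^2=|Y|^2|\beta|^2$. So Cauchy–Schwarz and (1) yield

$$
|k|\,\|\beta\|^2\ \le\ \big\|\,|Y|\,\beta\big\|\cdot\sqrt\lambda\,\|\beta\|\ \le\ \frac{\sqrt\lambda}{c}\,\|\beta\|^2 . \tag{7}
$$

Since $\sqrt\lambda/c<2$, we conclude that $\beta=0$ whenever $|k|\ge2$.

Now $\varphi_t^*\alpha=\sum(f_j\circ\varphi_t)\,\theta_j$. Evaluating at $x=1$, we see that for each coefficient $f=f_j$, the function $t\mapsto f(e^{tu})$ has only the frequencies $0,\pm1$. That is,

$$
f(\cos t+u\sin t)=A+B\cos t+C\sin t .
$$

Taking $t=0$ and $t=\pi$ gives $A\pm B=f(\pm1)$, so $A$ and $B$ do not depend on $u$. Differentiating at $t=0$ gives $C=D(u)$, where the linear map $D:\operatorname{Im}\mathbb H\to\mathbb R$ is the differential of $f$ at $1$. Every $x\in S^3$ has the form $\cos t+u\sin t$, so

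$$
f(x)=A+B\operatorname{Re}x+D(\operatorname{Im}x).\qquad\square
$$

**Lemma 2.** *Let $\alpha\ne0$ have linear coefficients and satisfy $\Delta\alpha=\lambda\alpha$. If $\delta\alpha\neq0$, then $\lambda=\sigma$. If $\delta\alpha=0$, then $\lambda\ge9p_1^2$.*

*Proof.* By (2), the function $\delta\alpha$ is linear. So (6) gives $\sigma\,\delta\alpha=\Delta\delta\alpha=\lambda\,\delta\alpha$, which proves the first claim.

Put $h=E_1f_1+E_2f_2+E_3f_3$. By (5), we have $E_1h=-f_1+E_3f_2-E_2f_3$, and cyclically. Formula (3) therefore becomes

$$
*d\alpha=-\sum_j p_j\,(3f_j+E_jh)\,\theta_j .
$$

The $\theta_j$ are orthogonal and $p_j\ge p_1$, so $|d\alpha|\ge p_1|3\alpha+dh|$ pointwise. If $\delta\alpha=0$, then $\langle\alpha,dh\rangle=0$, and (1) gives

$$
\lambda\|\alpha\|^2=\|d\alpha\|^2\ge p_1^2\,\|3\alpha+dh\|^2\ge9p_1^2\,\|\alpha\|^2.\qquad\square
$$

**Proof of the Theorem.** Let $\alpha\neq0$ be a real eigenform of degree 1 on $S^3$ with eigenvalue $\lambda<4p_1^2$. Since $p_1\le c$, Lemma 1 gives $\alpha=\alpha_++\alpha_-$, where $\alpha_+$ has constant coefficients and $\alpha_-$ has linear coefficients. These are the even and odd parts of $\alpha$ under the left translation $x\mapsto-x$. This map is an isometry, so $\Delta\alpha_\pm=\lambda\alpha_\pm$. By (4), $\alpha_+=0$. Hence $\alpha=\alpha_-$, and Lemma 2 gives $\lambda=\sigma$.

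So the only possible eigenvalue below $4p_1^2$ is $\sigma$, and in that case its eigenforms are odd. Since $4p_1^2$ and $\sigma$ are both eigenvalues,

$$
\lambda_1(\mathrm{SU}(2))=\min\{4p_1^2,\sigma\}.
$$

The eigenforms on $\mathrm{SO}(3)$ are exactly the even eigenforms on $S^3$, and $\theta_1$ is one of them. Hence $\lambda_1(\mathrm{SO}(3))=4p_1^2$. $\square$

## 4. By-products

This section is not needed for the theorem. We keep the ordering $a\ge b\ge c$.

**Coclosed forms.** By Lemma 2, the form $\alpha$ in the proof above cannot be coclosed. So the smallest eigenvalue on coclosed 1-forms is $4b^2c^2/a^2$ on both groups. This recovers the coexact bound of [HL, Proposition 5.4].

**Corollary 3.** *For every nontrivial finite subgroup $\Gamma\subset S^3$, the smallest eigenvalue on 1-forms of $(\Gamma\backslash S^3,g_{(a,b,c)})$ is $4b^2c^2/a^2$.*

*Proof.* The form $\theta_1$ descends to the quotient and has this eigenvalue. An eigenform with a smaller eigenvalue would lift to a form whose coefficients are linear and $\Gamma$-invariant. Such a coefficient $\ell$ satisfies $\ell((\gamma-1)x)=0$ for all $x\in\mathbb H$ and $\gamma\in\Gamma$. For $\gamma\ne1$ the quaternion $\gamma-1$ is invertible, so $\ell=0$. $\square$

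**Corollary 4.** *On $(\mathrm{SU}(2),g_{(a,b,c)})$, the first eigenspace is spanned by those forms among $\theta_1,\theta_2,\theta_3$ and $d\ell$ (with $\ell$ linear) whose eigenvalue is $\lambda_1$. On $\mathrm{SO}(3)$ with a non-round metric, it is spanned by the $\theta_j$ with $p_j=p_1$.*

*Proof.* We first check that the conclusion of Lemma 1 holds for $\lambda=\lambda_1$. On the round $\mathrm{SU}(2)$ this is immediate, since $\lambda_1=3c^2<4c^2$.

In the remaining cases $a>c$ and $0<\lambda_1\le4c^2$. The function $y_1$ in the proof of Lemma 1 is the $e_1$-component of $\bar xux$. It is a nonzero quadratic form in $x$, because $u$ is conjugate to $e_1$. Thus $y_1\ne0$ almost everywhere, and so $|Y|<1/c$ almost everywhere. The second inequality in (7) is then strict for $\beta\neq0$. This again excludes $|k|\ge2$, and the rest of that proof is unchanged.

Every first eigenform therefore splits as $\alpha_++\alpha_-$, as before. The even part $\alpha_+$ is described by (4). By (6), the form $\alpha_--\sigma^{-1}d\delta\alpha_-$ is coclosed. It has linear coefficients and lies in the eigenspace of $\lambda_1<9p_1^2$, so it vanishes by Lemma 2. Hence $\alpha_-=d\ell$, where $\ell=\sigma^{-1}\delta\alpha_-$ is linear. On $\mathrm{SO}(3)$ only $\alpha_+$ occurs. $\square$
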